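# A short compactness proof of the limit theorem for the Ising model with Curie–Weiss perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia, Jiang and Newman described the subsequential scaling limits of the Ising magnetization under a critical Curie–Weiss perturbation. Their proof rests on Newman's classification of the measures that keep the Lee–Yang property under every Gaussian damping. We prove their theorem without any classification. The rescaled Lee–Yang zeros lie in a compact set of sequences, and an explicit map from this set to probability laws is continuous and injective.

## 1. The theorem and what is new

Consider the nearest-neighbor Ising model on $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$ at inverse temperature $\beta$, with free boundary conditions and zero field. Put
$$Y_n=\sum_{x\in\Lambda_n}\sigma_x,\qquad v_n=\langle Y_n^2\rangle,\qquad u_4(Y_n)=\langle Y_n^4\rangle-3v_n^2 .$$
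Define the perturbed magnetization and its normalization by
$$\mathbb P(X_n=y)\propto e^{y^2/(2v_n)}\,\mathbb P(Y_n=y),\qquad \widehat X_n=X_n/\sqrt{\mathbb E X_n^2}.$$

By the Lee–Yang theorem [LY], all zeros of $M_n(z)=\langle e^{zY_n}\rangle$ are purely imaginary. List them with multiplicity as $\pm i\alpha_{j,n}$, where $0<\alpha_{1,n}\le\alpha_{2,n}\le\cdots$. Set $s_n=(-u_4(Y_n)/4!)^{1/4}$, which is positive by (4) below.

**Theorem** ([CJN, Theorem 1]). *Let $d\ge1$ and $0\le\beta<\beta_c(d)$, or let $d\ge4$ and $\beta=\beta_c(d)$. Suppose that $\widehat X_{n_k}\Rightarrow X$. Then the limits*
$$a_j=\lim_{k\to\infty}s_{n_k}\alpha_{j,n_k}\in(0,\infty]$$
*exist, and $\kappa_1=1-\frac12\sum_j a_j^{-4}$ lies in $[0,1]$. For a suitable $K\in(0,\infty)$,*
$$f_W(x)=Ke^{-\kappa_1x^4}\prod_{j\ge1}\Big(1+\frac{x^2}{a_j^2}\Big)e^{-x^2/a_j^2}$$
*is the density of a random variable $W$ with $\rho=\sqrt{\mathbb EW^2}\in(0,\infty)$, and $X$ has density $\rho f_W(\rho x)$. This density is entire, and all its zeros are purely imaginary.*

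A factor with $a_j=\infty$ equals $1$, so the product may be empty, finite or infinite.

### Previous work

The case $\beta=0$ is the classical Curie–Weiss limit theorem [SG, EN]. Méliot and Nikeghbali [MN] treat such quadratic changes of measure under an assumption of mod-Gaussian convergence. The only proof of the full theorem that I know is the one in [CJN]; I have not been able to search the literature.

That proof starts from the Lee–Yang factorization, a Gaussian transform, and the asymptotic normality of the unperturbed $Y_n$. It then has four further steps.

1. It proves that $v_n/\mathbb EX_n^2\to0$ and compares normalizations using the GHS inequality.
2. It shows that $e^{-bx^2}dF_X(x)$ has the Lee–Yang property for all $b>0$, using auxiliary Ising models and the closure theorem of Newman and Wu [NW].
3. It applies Newman's classification [N76] and excludes the atomic case.
4. It identifies the parameters through limits of Taylor coefficients and the theorems of Vitali and Hurwitz.

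### What is new

We keep the starting point and replace these four steps by one elementary lemma and Slutsky's theorem. Two observations make this possible.

- After $e^{-x^4}$ is factored out, the product over the zeros converges uniformly over all possible configurations of rescaled zeros. Limits can therefore be taken factor by factor, and $\kappa_1$ appears automatically.
- All these products have a common majorant with Gaussian tails. Hence the laws and their variances converge together.

The Gaussian (Hubbard–Stratonovich) transform, the scale $s_n$, and the bound $t_j\le\sqrt{2/j}$ below all appear in [CJN], and the identities (4) go back to [N75]. We rederive them. The compactness argument is in the spirit of the classical Laguerre–Pólya theory, but uses no result from it.

Section 2 proves the theorem from the following form of asymptotic normality of the unperturbed model:
$$u_4(Y_n)/v_n^2\longrightarrow0. \tag{H}$$
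Section 3 verifies (H). At $\beta_c$, [CJN] takes this input by citation from the triviality theorems. Since those are formulated in infinite volume, the appendix also supplies the passage to free boundary conditions, which both proofs need.

## 2. Proof of the theorem from (H)

### A compact family of laws

Let
$$T=\Big\{t=(t_j)_{j\ge1}:\ t_1\ge t_2\ge\dots\ge0,\ \ \sum_jt_j^2\le2\Big\},$$
with the topology of coordinatewise convergence. It is a closed subset of $[0,\sqrt2]^{\mathbb N}$, so it is compact and metrizable. For $t\in T$, put $\kappa(t)=1-\frac12\sum_jt_j^2\in[0,1]$ and
$$g_t(z)=e^{-z^4}\prod_j(1+t_jz^2)\,e^{-t_jz^2+t_j^2z^4/2}
=e^{-\kappa(t)z^4}\prod_j(1+t_jz^2)\,e^{-t_jz^2}. \tag{1}$$

**Lemma 1.**

(a) *The function $g_t$ is entire. Its zeros, with multiplicity, are $\pm i/\sqrt{t_j}$ for those $j$ with $t_j>0$.*

(b) *On $\mathbb R$, $g_t$ is proportional to the density of a random variable $W_t$. The law of $W_t$ and the number $\rho(t)=\sqrt{\mathbb EW_t^2}\in(0,\infty)$ depend continuously on $t$.*

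(c) *The law of $W_t/\rho(t)$ determines $t$.*

*Proof.* (a) Since $t$ is nonincreasing, $t_j\le\sqrt{2/j}$. Also $(1+w)e^{-w+w^2/2}=1+O(|w|^3)$ on bounded sets. So for $|z|\le R$, the $j$-th factor of the first product in (1) differs from $1$ by at most $C_R|z|^6j^{-3/2}$.

That product therefore converges absolutely and uniformly on $T\times\{|z|\le R\}$. This proves (a). It also shows that $g_t(z)$ is continuous in $t$ and that
$$g_t(z)=1-z^4+O(z^6)\qquad(z\to0). \tag{2}$$

(b) For $y\ge0$,
$$y-\log(1+y)=\int_0^y\frac{u\,du}{1+u}\ge\frac{y^2}{2(1+y)}.$$
Apply this to the second product in (1), with $y=t_jx^2\le2x^2$. For real $x$ we get
$$0<g_t(x)\le\exp\Big(-\kappa(t)x^4-\frac{(1-\kappa(t))x^4}{1+2x^2}\Big)\le\exp\Big(-\frac{x^4}{1+2x^2}\Big). \tag{3}$$
By dominated convergence, $\int\varphi(x)g_t(x)\,dx$ is finite and continuous in $t$ for every continuous $\varphi$ of at most polynomial growth. This gives (b).

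(c) Suppose that $t$ and $t'$ give the same law. The densities are continuous and $g_t(0)=g_{t'}(0)=1$, so $g_t(\rho(t)x)=g_{t'}(\rho(t')x)$ for all real $x$. By (2), comparing coefficients of $x^4$ gives $\rho(t)=\rho(t')$. Thus the entire functions $g_t$ and $g_{t'}$ coincide, and (a) gives $t=t'$. ∎

### Adding a small Gaussian puts $X_n$ in the family

The function $M_n$ is even, $M_n(0)=1$, and $|M_n(z)|\le e^{|\Lambda_n||z|}$. So $M_n(\sqrt w)$ is entire in $w$, of order at most $1/2$, and Hadamard's factorization gives
$$M_n(z)=\prod_j\big(1+z^2/\alpha_{j,n}^2\big).$$
There are infinitely many factors, because $M_n$ is not a polynomial. Comparing coefficients of $z^2$ and $z^4$ in $\log M_n$ gives
$$v_n=2\sum_j\alpha_{j,n}^{-2},\qquad s_n^4=\frac12\sum_j\alpha_{j,n}^{-4}. \tag{4}$$
Hence $t^{(n)}_j=(s_n\alpha_{j,n})^{-2}$ defines a point $t^{(n)}\in T$ with $\kappa(t^{(n)})=0$.

Let $N$ be a standard normal variable independent of $X_n$, and put
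$$\varepsilon_n=\frac{s_n}{\sqrt{v_n}},\qquad V_n=\frac{s_n}{v_n}X_n+\varepsilon_nN.$$
Condition (H) says exactly that $\varepsilon_n\to0$. The density of $V_n$ at $x$ is proportional to
$$\Big\langle\exp\Big(\frac{Y_n^2}{2v_n}-\frac{(x-s_nY_n/v_n)^2}{2\varepsilon_n^2}\Big)\Big\rangle
=e^{-v_nx^2/(2s_n^2)}M_n(x/s_n)=g_{t^{(n)}}(x),$$
where the last equality uses (4). So $V_n$ has the law of $W_{t^{(n)}}$. Since variances of independent variables add,
$$\widehat X_n=\frac{V_n-\varepsilon_nN}{\sqrt{\rho(t^{(n)})^2-\varepsilon_n^2}}. \tag{5}$$

### Passing to the limit

By (5), (H), Lemma 1(b) and Slutsky's theorem, along any subsequence,
$$t^{(n)}\to t\quad\text{implies}\quad\widehat X_n\Rightarrow W_t/\rho(t). \tag{6}$$

Now suppose that $\widehat X_{n_k}\Rightarrow X$. By (6), every limit point $t$ of $(t^{(n_k)})$ satisfies $W_t/\rho(t)\overset d=X$. By Lemma 1(c), there is at most one such $t$. Since $T$ is compact, $t^{(n_k)}$ converges to it.

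Therefore $s_{n_k}\alpha_{j,n_k}\to a_j:=t_j^{-1/2}\in(0,\infty]$ for every $j$, and $\kappa_1=\kappa(t)$. Take $W=W_t$. The second product in (1) is the stated formula for $f_W$, and $X\overset d=W/\rho(t)$ has the stated density. Lemma 1(a) gives analyticity and the location of the zeros. ∎

## 3. The input (H)

For a box $B$ with free boundary conditions, let $G_B(x,y)=\langle\sigma_x\sigma_y\rangle_B$. Let $U_B(x_1,\dots,x_4)$ be the joint cumulant of $\sigma_{x_1},\dots,\sigma_{x_4}$. Write $G$ and $U$ for the limits as $B\uparrow\mathbb Z^d$. By Griffiths' inequalities these exist, $G$ is translation invariant, and $0\le G_B\le G$. Put $\chi_L=\sum_{x\in\Lambda_L}G(0,x)$.

The Lebowitz inequality [L] and Aizenman's tree bound [A, Proposition 5.3] state that
$$0\le-U_B(x_1,\dots,x_4)\le2\sum_{y\in B}\prod_{i=1}^4G_B(x_i,y).$$
Summing over the $x_i$ gives
$$|u_4(Y_n)|\le2|\Lambda_n|\,\chi_{2n}^4. \tag{7}$$

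**The case $\beta<\beta_c$.** Here $\sup_L\chi_L<\infty$ by [ABF], and $v_n\ge|\Lambda_n|$. So (7) gives (H).

**The case $\beta=\beta_c$, $d\ge4$.** Here (H) is the triviality of the unperturbed model, which [CJN] quotes from [A, F, ADC] in the form $Y_n/\sqrt{v_n}\Rightarrow N$. That form implies (H): the factorization gives $M_n(x/\sqrt{v_n})\le e^{x^2/2}$ for real $x$, so fourth moments converge. The appendix derives (H) directly from the published statements.

## 4. Two remarks

**The quartic limit.** Since $U_B\le0$ and $U_B(x,x,x,x)=-2$, we have $s_n^4\ge|\Lambda_n|/12$. If $\inf_n\alpha_{1,n}>0$, it follows that $t^{(n)}\to0$. Then (6) shows that the whole sequence $\widehat X_n$ converges to the variance-one rescaling of the density proportional to $e^{-x^4}$. Jiang and Newman [JN] proved that $\inf_n\alpha_{1,n}>0$ for every $\beta<\beta_c$. This recovers Corollary 1 of [CJN], throughout the subcritical phase.

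**Generality.** Section 2 applies verbatim to any sequence of bounded, symmetric, nondegenerate random variables that satisfies (H) and whose moment generating functions have only imaginary zeros.

## Appendix. Condition (H) at $\beta_c$ with free boundary conditions

Let $d\ge4$ and $\beta=\beta_c$. Write $|\cdot|$ for the sup norm. Constants $c,C>0$ depend only on $d$. We use the following published results, all about the unperturbed model.

**(A1) Lebowitz's inequality** ([L]; [GJ, §4.3]). Let $\sigma,\sigma'$ be independent copies of the model on $B$, and put $p=\sigma+\sigma'$ and $q=\sigma-\sigma'$. For every monomial $P$ in the variables $p_u$,
$$\langle q_xq_yP\rangle\le\langle q_xq_y\rangle\langle P\rangle.$$

**(A2) Messager–Miracle-Solé inequality** ([MMS]; [ADC, §5]). If $|z|\ge d|w|$, then $G(0,z)\le G(0,w)$.

**(A3) Sliding-scale infrared bound** ([ADC, Theorem 5.6]). For $1\le m\le L$, we have $\chi_L/L^2\le C\chi_m/m^2$.

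The last two results are needed only for $d=4$.

**(A4) Monotonicity** ([CJN23, Theorem 1]). In a finite zero-field Ising ferromagnet with pair interactions, minus the joint cumulant of any four spins is nondecreasing in each coupling. In particular, $0\le-U_B\le-U$.

**(A5) Marginal triviality** ([ADC, Proposition 1.4 and its proof]). For $d=4$, with $\Sigma_n=\sum_{x,y\in\Lambda_n}G(x,y)$,
$$\Sigma_n^{-2}\sum_{x_1,\dots,x_4\in\Lambda_n}|U(x_1,\dots,x_4)|\longrightarrow0.$$

We first show that free boundary conditions reduce the variance by at most a constant factor. A comparison of this kind is proved in [CJN21] under the assumption $G(0,x)\asymp|x|^{2-d}$. I recall the idea of using reflected points from there.

**Lemma 2.** *For all large $n$, $v_n\ge c\,n^d\chi_{2n}$.*

*Proof. Doubling a box.* Let $F$ be a face of a box $B$. Let $\theta$ be the reflection in the hyperplane at distance $1/2$ outside $F$, and put $B'=B\cup\theta B$. With $\sigma'_u=\sigma_{\theta u}$, the model on $B'$ consists of two independent copies of the model on $B$, reweighted by
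$$\exp\Big(\beta\sum_{u\in F}\sigma_u\sigma_u'\Big)\ \propto\ \exp\Big(\frac\beta2\sum_{u\in F}p_u^2\Big).$$
This is a power series in $p$ with nonnegative coefficients. By (A1), the reweighting cannot increase the mean of $q_xq_y$. That is, $2G_{B'}(x,y)-2G_{B'}(x,\theta y)\le2G_B(x,y)$. Hence
$$G_{B'}(x,y)-G_B(x,y)\le G(x,\theta y)\qquad(x,y\in B). \tag{8}$$

*Bounding the error.* Average (A2) over $|w|\le|z|/d$ and apply (A3). This gives
$$G(0,z)\le C|z|^{-d}\chi_{|z|}\le C\chi_m\,m^{-2}|z|^{2-d}\qquad(|z|\ge m\ge1). \tag{9}$$

*Iterating.* Start from $\Lambda_n$ and double in rounds $k=0,1,2,\dots$. In each round, double once in each of the $2d$ directions $\pm e_i$. A round at least triples the distance from the origin to the nearest of the $2d$ bounding hyperplanes. So the boxes exhaust $\mathbb Z^d$, and the hyperplanes used in round $k$ are at distance at least $3^kn$ from the origin.

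Let $1\le m\le n/4$ and $x,y\in\Lambda_{2m}$. Every reflection in round $k$ satisfies $|x-\theta y|\ge3^kn$. Summing (8) over all the doublings and using (9), we get
$$G(x,y)-G_{\Lambda_n}(x,y)\le C\chi_m\,m^{-2}\sum_{k\ge0}(3^kn)^{2-d}\le C\chi_m\,m^{-2}n^{2-d}.$$
Now sum over $x\in\Lambda_m$ and $y\in x+\Lambda_m$. Since $G_{\Lambda_n}\ge0$,
$$v_n\ge|\Lambda_m|\,\chi_m\big(1-C(m/n)^{d-2}\big).$$
Take $m=\lfloor\delta n\rfloor$, with $\delta\in(0,1/4]$ fixed so small that the last factor is at least $1/2$. By (A3), $\chi_m\ge c\chi_{2n}$, and the lemma follows. ∎

**Proof of (H) for $d\ge5$.** By (A3) with $m=1$, we have $\chi_{2n}\le Cn^2$. So (7) and Lemma 2 give
$$|u_4(Y_n)|/v_n^2\le Cn^{-d}\chi_{2n}^2\le Cn^{4-d}\longrightarrow0.\qquad∎$$

**Proof of (H) for $d=4$.** Lemma 2 gives $\Sigma_n\le|\Lambda_n|\chi_{2n}\le Cv_n$. By (A4) and (A5),
$$|u_4(Y_n)|/v_n^2\le C\,\Sigma_n^{-2}\sum_{x_1,\dots,x_4\in\Lambda_n}|U(x_1,\dots,x_4)|\longrightarrow0.\qquad∎$$
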